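\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\mathrel{\triangleright}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}

\title{Well-posedness for conservation laws with measurable spatial heterogeneities and a sharp condition on the flux}
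\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $u_t+A(x,u)_x=0$ with a coercive flux that is only measurable in $x$ and has an arbitrary continuous profile in $u$. We treat (i) uniqueness, (ii) existence and (iii) optimality of the hypothesis on the flux. We prove that there is a semigroup of bounded weak solutions which satisfy Kato's inequality and attain the initial flux if and only if the following holds: for every finite sequence of open intervals, the set of points $x$ at which $A(x,\cdot)$ visits these intervals in order is open up to a null set. Under this condition we construct a family of stationary states for which the adapted entropy solution exists and is unique for all bounded data. No BV regularity, convexity, common minimum or structure of the form $g(b(x,u))$ is needed. For a unimodal flux the condition says that $\min_uA(x,u)$ agrees almost everywhere with an upper semicontinuous function. Two counterexamples show that measurability alone is not enough.
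\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with the Cauchy problem
\begin{align}
u_t+A(x,u)_x&=0 &&\text{for }(t,x)\in(0,\infty)\times\R,\label{eq}\\
u(0,x)&=u_0(x) &&\text{for }x\in\R,\label{data}
\end{align}
where $u_0\in L^\infty(\R)$. The flux is continuous and coercive in $u$, but only measurable in $x$. The graph of $A(x,\cdot)$ may have wells and flat regions whose number, position and height all change with $x$.

Equations of this kind describe traffic on heterogeneous roads, two-phase flow in layered rock and sedimentation. The well-posedness results known to us fall into two groups. The first group requires regularity in $x$. It covers smooth fluxes \cite{Kr,CPS}, isolated interfaces \cite{AMV,AKR} and vanishing viscosity limits for regulated coefficients \cite{BGS}. The recent multidimensional results \cite{Mit,CDC} also belong here, since in one dimension they concern fluxes that are locally BV in $x$.

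The second group uses the adapted entropies of \cite{BJ,AP}, in which stationary solutions replace Kruzhkov's constants. It requires the graphs of $A(x,\cdot)$ to have a common shape. Panov \cite{Pa} allows measurable dependence on $x$ for fluxes $g(b(x,u))$, with $b$ strictly increasing in $u$ and $g$ independent of $x$; see \cite{GSWZ} for an extension to monotone graphs and \cite{PT,GJT} for approximation schemes. Our starting point is the work of Ghoshal, Towers and Vaidya \cite{GTV}, continued in \cite{GTV2}, which admits a flat region at the bottom of the graph. In the existence and uniqueness theorem \cite[Theorem 3.1]{GTV}, the flux is convex and locally Lipschitz in $u$, has the same minimum value at every $x$, is BV in $x$, and is continuous outside a closed null set.

We replace both kinds of hypothesis by one condition, and we show that this condition is necessary. For a finite sequence $J=(J_1,\dots,J_n)$ of open intervals, put
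\begin{equation}\label{EJ}
E(J):=\{x\in\R:\ \text{there are }u_1\le\dots\le u_n\text{ with }A(x,u_i)\in J_i\text{ for all }i\}.
\end{equation}
Call a set \emph{essentially open} if it differs from an open set by a null set. The condition is the following.
\begin{enumerate}[label=\textbf{B}]
\item\label{B} Every set $E(J)$ is essentially open.
\end{enumerate}
Thus an oscillation of the graph of $A(x,\cdot)$ at a typical point must also be present at almost all nearby points. Its location on the $u$-axis is irrelevant, and the nearby graphs may have further oscillations. Our results are as follows.

\begin{enumerate}
\item \textit{Uniqueness for an arbitrary profile.} We impose adapted entropy inequalities for a family of stationary states, each defined on its own interval. Local states are needed because the heights of the wells vary. Uniqueness holds for all data exactly when the family is \emph{definite} (Theorem \ref{thm:unique} and Proposition \ref{prop:nonunique}). In contrast to \cite{AP,GTV}, we assume no continuity of the flux in $x$ and no strong continuity of the solution in $t$.

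\item \textit{Existence.} Under \ref{B} there is a definite family, and the corresponding solution exists for every bounded datum (Theorem \ref{thm:main}). Condition \ref{B} holds for every flux $g(x,b(x,u))$ in which $g$ is continuous in $x$ almost everywhere and $b(x,\cdot)$ is a measurable family of increasing homeomorphisms. For unimodal fluxes the family is explicit, and \cite[Theorem 3.1]{GTV} is a special case (Corollary \ref{cor:unimodal}).

\item \textit{Necessity of the condition.} If \ref{B} fails, no semigroup of bounded weak solutions satisfies Kato's inequality and attains the initial flux (Theorem \ref{thm:nec}). This statement does not refer to any particular entropy condition.

\item \textit{Counterexamples.} We give a uniformly convex flux for which no bounded weak solution attains the datum $0$ strongly. We also give a flux with constant minimum value for which no semigroup as above exists.
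\end{enumerate}

The results are confined to one space dimension and to coercive fluxes. As with a single interface, the solution depends on the chosen family, and it need not be the vanishing viscosity limit.

Several ideas in the proofs come from earlier work. The notions of maximal and definite family are modelled on the germs of \cite{AKR}. We pass to the Hamilton--Jacobi equation for the potential, as is done for more regular fluxes in \cite{BGS,CPS,CFGM,FIM}; quasiconvex measurable Hamiltonians are studied in \cite{CS}. Test functions built from stationary solutions are used at a junction in \cite{IM}, and the localization of entropy inequalities to level sets of the potential appears in \cite{DOW}. We also use Perron's method \cite{Is}, the implicit scheme of \cite{CLi}, the error analysis of \cite{CL}, and the description of planar level sets in \cite{ABC}.

\subsection{Adapted entropy solutions}

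The following assumptions are in force throughout.
\begin{enumerate}[label=\textbf{A-\arabic*}]
\item\label{A1} The map $x\mapsto A(x,u)$ is measurable for every $u$, and $A(\cdot,0)$ is bounded.
\item\label{A2} For every $M>0$ there is a continuous nondecreasing function $\omega_M$ with $\omega_M(0)=0$ such that $|A(x,u)-A(x,v)|\le\omega_M(|u-v|)$ for $x\in\R$ and $|u|,|v|\le M$.
\item\label{A3} $A(x,u)\to+\infty$ as $|u|\to\infty$, uniformly in $x$.
\end{enumerate}
We write $\omega$ for $\omega_M$ when $M$ is a bound for the functions under consideration.

Let $0<T\le\infty$ and $\Pi_T=(0,T)\times\R$. A \emph{weak solution} is a function $u\in L^\infty(\Pi_T)$ satisfying \eqref{eq}--\eqref{data} in the sense of distributions. Equivalently, there is a Lipschitz \emph{potential} $U$ on $[0,T)\times\R$, unique up to a constant, with
\[
U_x=u,\qquad U_t=-A(x,u),\qquad U_x(0,\cdot)=u_0 .
\]
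We always take $u(t,\cdot)=U_x(t,\cdot)$ for every $t$. This representative is weakly-$*$ continuous in time. Two solutions $u,v$ satisfy \emph{Kato's inequality} on an open set if, in the sense of distributions on that set,
\begin{equation}\label{kato}
\pa_t|u-v|+\pa_x\big[\sgn(u-v)\,(A(x,u)-A(x,v))\big]\le0 .
\end{equation}

\begin{definition}[States]
An \emph{upper state} $(p,\beta)$ consists of a number $\beta$, its \emph{height}, and a bounded measurable function $p$ on a nonempty open interval $I_p$ with $A(x,p(x))\ge\beta$ a.e. A \emph{lower state} $(q,\gamma)$ is defined in the same way by $A(x,q(x))\le\gamma$. A \emph{stationary state} $k$ of height $\al_k$ satisfies $A(x,k(x))=\al_k$ a.e.\ on $I_k$; we regard it as both an upper and a lower state. Primitives of $p,q,k$ are denoted by $P,Q,K$.

We write $p\tr q$ if there is $z\in[-\infty,\infty]$ such that, within $I_p\cap I_q$, we have $p>q$ a.e.\ to the left of $z$ and $p<q$ a.e.\ to the right of $z$. An upper state $(p,\beta)$ and a lower state $(q,\gamma)$ are \emph{compatible} if $\beta\le\gamma$ or $p\tr q$.
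\end{definition}

A continuous function on an interval is quasiconvex if its maximum over each compact subinterval is attained at an endpoint. Equivalently, it is first nonincreasing and then nondecreasing, where either part may be absent. If $\beta>\gamma$, then $p\ne q$ a.e., and therefore
\begin{equation}\label{qc}
p\tr q\iff Q-P\text{ has no local maximum}\iff Q-P\text{ is quasiconvex}.
\end{equation}
For a set $\cL$ of lower states, $\cL^\sharp$ denotes the set of upper states compatible with all members of $\cL$. For a set $\cU$ of upper states, $\cU^\flat$ denotes the set of lower states compatible with all members of $\cU$.

\begin{definition}[Adapted families]
A set $\K$ of stationary states is an \emph{adapted family} if it has the following properties.
\begin{enumerate}[label=\textbf{K-\arabic*}]
\item\label{K1} $k\tr l$ whenever $k,l\in\K$ and $\al_k>\al_l$.
\item\label{K2} Some member of $\K$ is defined on all of $\R$.
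\item\label{K3} There is a countable set $\K_0\subset\K$ such that, for a.e.\ $x$, the function $A(x,\cdot)$ is constant on every open interval disjoint from $\K_0(x):=\{k(x):k\in\K_0,\ x\in I_k\}$.
\end{enumerate}
The family is \emph{definite} if every member of $\K^\sharp$ is compatible with every member of $\K^\flat$.
\end{definition}

Property \ref{K1} is Kato's inequality between the members of $\K$.

\begin{definition}[Adapted entropy condition]
A weak solution $u$ on $\Pi_T$ is a \emph{$\K$-adapted entropy solution} if, for every $k\in\K$,
\begin{equation}\label{entropy}
\pa_t|u-k(x)|+\pa_x\big[\sgn(u-k(x))\,(A(x,u)-\al_k)\big]\le0\quad\text{in }\mathcal D'((0,T)\times I_k).
\end{equation}
\end{definition}

\begin{definition}[Dissipative semigroups]
A semigroup $(S_t)_{t\ge0}$ of maps of $L^\infty(\R)$ is \emph{dissipative} if each trajectory $u(t,\cdot)=S_tu_0$ is a weak solution on $\Pi_T$ for all finite $T$, any two trajectories satisfy \eqref{kato} on $\Pi_\infty$, and
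\begin{equation}\label{trace}
A(\cdot,S_tu_0)\to A(\cdot,u_0)\quad\text{in }L^1_\loc(\R)\text{ as }t\downarrow0 .
\end{equation}
\end{definition}

Condition \eqref{trace} is weaker than the usual requirement that $S_tu_0\to u_0$ in $L^1_\loc(\R)$.

\section{Uniqueness}

\begin{theorem}\label{thm:unique}
Assume \ref{A1}--\ref{A3} and let $\K$ be a definite adapted family. Let $u,v$ be $\K$-adapted entropy solutions on $\Pi_T$, bounded by $M$, with data $u_0,v_0$. Then \eqref{kato} holds on $\Pi_T$. If $\e,L\ge0$ satisfy $\omega_M(r)\le\e+Lr$ on $[0,2M]$, then for $0\le t<T$ and $a<b$,
\begin{equation}\label{stab}
\int_a^b(u-v)^+(t,x)\,dx\le\int_{a-Lt}^{b+Lt}(u_0-v_0)^+\,dx+2\e t .
\end{equation}
\end{theorem}

Every $\e>0$ admits such an $L$. Hence \eqref{stab} gives uniqueness, preservation of order and $L^1$ contraction. For a Lipschitz flux one can take $\e=0$.

We do not double the space variable. Instead we compare the potential of each solution with an implicit scheme.

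\subsection{Kato's inequality and the maximum principle}

A continuous function $W(t,x)$ \emph{satisfies the maximum principle} if, on every rectangle $[t_1,t_2]\times[a,b]$ in its domain, its maximum and its minimum are both attained on the parabolic boundary $\{t=t_1\}\cup\{x=a\}\cup\{x=b\}$.

\begin{remark}\label{rem:O}
Let $W$ satisfy the maximum principle. Suppose that $W(t,x)\le f(x)+\chi(t)$ on $[t_1,t_0]\times[a,b]$, where $t_1<t_0$ and $\chi$ is strictly increasing. Suppose that equality holds at $(t_0,x_0)$, where $x_0$ maximizes $f$ on $[a,b]$. Then $f(x_0)=\max\{f(a),f(b)\}$, since otherwise $W<W(t_0,x_0)$ on the parabolic boundary.
\end{remark}

We need the following result \cite[Theorem 2.5]{ABC}. \emph{If $W:\R^2\to\R$ is Lipschitz with compact support, then for a.e.\ $c$ the set $\{W=c\}$ has finite $\mathcal H^1$ measure and is, up to an $\mathcal H^1$-null set, a countable union of pairwise disjoint simple closed Lipschitz curves.}

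\begin{lemma}\label{lem:MP}
Let $I$ be an open interval. Let $u,v$ be bounded distributional solutions of \eqref{eq} on $(0,T)\times I$, with potentials $U,V$ and data $u_0,v_0$. Then \eqref{kato} holds on $(0,T)\times I$ if and only if $W=U-V$ satisfies the maximum principle on $[0,T)\times I$. In that case, for $0\le\phi\in C_c^\infty([0,T)\times I)$,
\begin{equation}\label{kato0}
\iint\Big(|u-v|\phi_t+\sgn(u-v)(A(x,u)-A(x,v))\phi_x\Big)\,dx\,dt+\int|u_0-v_0|\phi(0,x)\,dx\ge0,
\end{equation}
and \eqref{stab} holds if $I=\R$.
\end{lemma}

\begin{proof}
Kato's inequality says that
\begin{equation}\label{jac}
\iint\sgn(W_x)\,(W_x\phi_t-W_t\phi_x)\,dx\,dt\ge0
\end{equation}
for all nonnegative Lipschitz $\phi$ with compact support in $(0,T)\times I$.

Assume \eqref{jac}. Suppose that, somewhere in $[t_1,t_2]\times[a,b]$, $W$ exceeds its maximum $m$ over the parabolic boundary. Put $\psi(t)=\e/(t_2-t)$. Let $\phi=(W-m-\psi)^+$ in the rectangle and $\phi=0$ outside. For small $\e$ this is a nonzero admissible test function. Inequality \eqref{jac} becomes $-\iint\psi'|\phi_x|\ge0$, which forces $\phi=0$, a contradiction. The same argument applies to $-W$.

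Conversely, assume the maximum principle. Set $W(t,x)=W(0,x)$ for $t<0$. The extension still satisfies the maximum principle, and $W_t=0$ a.e.\ on $\{W_x=0\}$. We prove \eqref{jac} for smooth $\phi\ge0$ supported in an open rectangle $R\Subset(-\infty,T)\times I$; this is \eqref{kato0}. Multiplying $W$ by a cutoff equal to $1$ on $R$, we may apply the theorem quoted above.

Since $\nabla W=0$ a.e.\ on $R\cap\{W_x=0\}$, the coarea formula shows that, for a.e.\ $c$, $W$ is differentiable with $W_x\ne0$ at $\mathcal H^1$-a.e.\ point of $R\cap\{W=c\}$. It also shows that the left side of \eqref{jac} equals
\begin{equation}\label{coarea}
\int_\R\int_{R\cap\{W=c\}}\nabla\phi\cdot\tau\,d\mathcal H^1\,dc,\qquad \tau:=\sgn(W_x)\frac{(W_x,-W_t)}{|\nabla W|}.
\end{equation}
In the coordinates $(t,x)$, $\tau$ is the unit tangent to the level set whose $t$-component is positive. Fix a level $c$ having all these properties.

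We claim that no simple arc in $R\cap\{W=c\}$ has both endpoints on a line $t=t_*$ and otherwise lies in $\{t<t_*\}$. Such an arc and the segment joining its endpoints would bound a Jordan domain $D\subset R\cap\{t<t_*\}$. The level set has finite length, so $W\not\equiv c$ in $D$; say $W>c$ somewhere in $D$. For small $\e$, the function $W-\e/(t_*-t)$ attains its maximum over $D$ at a point $(t_0,x_0)\in D$ with $W(t_0,x_0)>c$. At the ends of the component of $D\cap\{t=t_0\}$ through this point we have $W=c$. Hence this component contains points $a<x_0<b$ with $W(t_0,a),W(t_0,b)<W(t_0,x_0)$. For small $h$, the rectangle $[t_0-h,t_0]\times[a,b]$ lies in $D$ and $W<W(t_0,x_0)$ on its parabolic boundary. This contradiction proves the claim.

By the claim, none of the closed curves lies entirely in $R$. They therefore meet $R$ in countably many arcs $\Gamma$ with endpoints on $\pa R$, which we parametrize by arc length. Again by the claim, along each arc $t$ is nondecreasing up to some parameter $\sigma_*$ and nonincreasing afterwards. Since $\dot\Gamma=\pm\tau$ a.e., we have $\dot\Gamma=\tau$ before $\sigma_*$ and $\dot\Gamma=-\tau$ after it. The arc thus contributes $2\phi(\Gamma(\sigma_*))\ge0$ to the inner integral in \eqref{coarea}. This proves \eqref{kato0}.

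Finally let $I=\R$. Adding the weak formulation for $u-v$ to \eqref{kato0} gives the same inequality for $(u-v)^+$, with a flux bounded in modulus by $\e+L(u-v)^+$. Let $\phi$ approximate the indicator function of
\[
\{(t',x):0\le t'\le s,\ a-L(t-t')\le x\le b+L(t-t')\}.
\]
Each slanted side contributes at most $\e t$. Hence $\int_a^b(u-v)^+(s,x)\,dx$ is bounded by the right side of \eqref{stab} for a.e.\ $s<t$. Weak lower semicontinuity as $s\uparrow t$ gives \eqref{stab}.
\end{proof}

\subsection{Test functions built from states}

Let $\K$ be an adapted family, not necessarily definite. Call $y$ \emph{regular} if the following hold: the property in \ref{K3} is valid at $y$; $y$ is a Lebesgue point of $A(\cdot,c)$ for all rational $c$; and for every $k\in\K_0$ with $y\in I_k$, the point $y$ is a Lebesgue point of $k$ and $A(y,k(y))=\al_k$. Almost every point is regular.

\begin{lemma}\label{lem:bracket}
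Let $y$ be regular, $\xi\in\R$ and $\e>0$. There are $k_1,k_2\in\K_0$, defined near $y$, with $k_1(y)<\xi<k_2(y)$ and $|\al_{k_i}-A(y,\xi)|<\e$, such that
\begin{equation}\label{bracket}
k_1(x)<k_2(x)\quad\text{and}\quad|A(x,\cdot)-A(y,\xi)|<\e\ \text{ on }[k_1(x),k_2(x)]
\end{equation}
for all $x$ in a set of density one at $y$.
\end{lemma}

\begin{proof}
By \ref{A3} there is a first point $b>\xi$ with $|A(y,b)-A(y,\xi)|=\e$. By \ref{K3}, the interval $(\xi,b)$ contains a value $k_2(y)$. Choose $k_1$ in the same way on the left. Then \eqref{bracket} holds at $x=y$. The functions $k_i$ are approximately continuous at $y$. By \ref{A2}, so is $x\mapsto A(x,\cdot)\in C([-M,M])$ for every $M$. The assertion follows.
\end{proof}

We write $(a,\xi)\in D^+U(s,y)$ if
\[
U(t,x)\le U(s,y)+a(t-s)+\xi(x-y)+o(|t-s|+|x-y|),
\]
and we define $D^-U$ by the reverse inequality.

\begin{lemma}\label{lem:diff}
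Let $U$ be the potential of a $\K$-adapted entropy solution $u$. If $0<s<T$ and $y$ is regular, then
\begin{equation}\label{semi}
\begin{aligned}
(-\gamma,\xi)\in D^+U(s,y)&\ \Longrightarrow\ A(y,\xi)\le\gamma,\\
(-\gamma,\xi)\in D^-U(s,y)&\ \Longrightarrow\ A(y,\xi)\ge\gamma .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We prove the first implication; the second is symmetric. Suppose $A(y,\xi)>\beta>\gamma$. Take $k_1,k_2$ from Lemma \ref{lem:bracket} with $\e=A(y,\xi)-\beta$, so that their heights $\al_1,\al_2$ exceed $\beta$. Fix $0<\de<\beta-\gamma$ and put $\rho=|t-s|+|x-y|$. Define
\[
\phi=\big(U-U(s,y)+\gamma(t-s)-\xi(x-y)+\de(r-\rho)\big)^+\ \text{ on }\{\rho\le2r\},\qquad\phi=0\ \text{ elsewhere}.
\]
For small $r$, $\phi$ vanishes near $\{\rho=2r\}$ and is therefore Lipschitz. Since $U$ is Lipschitz, the set $\Omega=\{\phi>0\}$ has measure at least $c(\de)r^2$, with $c(\de)>0$. Write $F=A(x,u)$. On $\Omega$ we have $\phi_t=\tilde\gamma-F$ and $\phi_x=u-\tilde\xi$, where $|\tilde\gamma-\gamma|\le\de$ and $|\tilde\xi-\xi|\le\de$.

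Combining \eqref{entropy} with the equation gives entropy inequalities for $(u-k_2)^+$ and $(k_1-u)^+$. Testing them with $\phi$ and rearranging, we get
\begin{align*}
0&\le\iint_{\Omega\cap\{u>k_2\}}\big[(u-k_2)(\tilde\gamma-\al_2)+(F-\al_2)(k_2-\tilde\xi)\big],\\
0&\le\iint_{\Omega\cap\{u<k_1\}}\big[(k_1-u)(\tilde\gamma-\al_1)+(F-\al_1)(\tilde\xi-k_1)\big].
\end{align*}
The first term in each integrand is nonpositive. In the second terms, replace $k_2-\tilde\xi$ and $\tilde\xi-k_1$ by the positive constants $k_2(y)-\xi$ and $\xi-k_1(y)$. The error is at most $C\de|\Omega|+o(r^2)$, with $C$ independent of $\de$ and $r$. Since $\al_i>\beta$, the integral of $F-\beta$ over each of the two sets is at least $-C\de|\Omega|-o(r^2)$.

By \eqref{bracket}, outside a set of measure $o(r^2)$ these two sets are disjoint and $F>\beta$ on the rest of $\Omega$. Thus
\[
\iint_\Omega(F-\beta)\ge-C\de|\Omega|-o(r^2).
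\]
On the other hand, $\iint\phi_t=0$ gives $\iint_\Omega F\le(\gamma+\de)|\Omega|$. Letting $r\to0$ and then $\de\to0$, we obtain $\beta\le\gamma$, a contradiction.
\end{proof}

From now on $(\cU,\cL)$ denotes one of the two pairs
\begin{equation}\label{pairs}
(\K^\sharp,\K^{\sharp\flat})\qquad\text{and}\qquad(\K^{\flat\sharp},\K^\flat).
\end{equation}
The operations $\sharp$ and $\flat$ reverse inclusions, and applying one after the other enlarges a set. Together with \ref{K1}, this gives for either pair
\[
\cU=\cL^\sharp,\qquad\cL=\cU^\flat,\qquad\K\subset\cU\cap\cL .
\]
It also gives $\K^{\flat\sharp}\subset\K^\sharp$ and $\K^{\sharp\flat}\subset\K^\flat$. If $\K$ is definite, the reverse inclusions hold, so both pairs equal $(\K^\sharp,\K^\flat)$. Lowering the height of a member of $\cU$, or raising that of a member of $\cL$, preserves membership.

\begin{lemma}\label{lem:test}
The following statements hold.
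\begin{enumerate}[(i)]
\item If $(p,\beta)\in\cU$ and $|\tilde p-p|\le\de$, then $(\tilde p,\beta-\omega(\de))\in\cU$. If $(q,\gamma)\in\cL$ and $|\tilde q-q|\le\de$, then $(\tilde q,\gamma+\omega(\de))\in\cL$.
\item For $w\in L^\infty(\R)$ there is $C_0\ge0$, depending only on $\|w\|_\infty$, $A$ and $\K$, such that $(w,-C_0)\in\cU$ and $(w,C_0)\in\cL$.
\item Let $y$ be regular, $\xi\in\R$ and $\e>0$. There are $(p,A(y,\xi)-\e)\in\cU$, $(q,A(y,\xi)+\e)\in\cL$ and $\de>0$ such that, near $y$,
\[
P(x)-P(y)\ge\xi(x-y)+\de|x-y|,\qquad Q(x)-Q(y)\le\xi(x-y)-\de|x-y| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $A(x,\cdot)\ge\beta-\omega(\de)$ between $p(x)$ and $\tilde p(x)$. So $\sgn(\tilde p-q)=\sgn(p-q)$ for every lower state $q$ of height less than $\beta-\omega(\de)$. The second assertion is symmetric.

(ii) Apply (i) to the state given by \ref{K2}.

(iii) Take $k_1,k_2$ from Lemma \ref{lem:bracket}. On $I_{k_1}\cap I_{k_2}$, let $p=k_1$ to the left of $y$ and $p=k_2$ to the right. The bound on $P$ holds because $y$ is a Lebesgue point. Let $(q',\gamma)\in\cL$ with $\gamma<A(y,\xi)-\e$. Then $k_1\tr q'$ and $k_2\tr q'$. So $p\tr q'$ can fail only if $k_1<q'$ on a set of positive measure to the left of $y$, and $k_2>q'$ on such a set to the right of $y$. In that case $k_1<q'<k_2$ a.e.\ near $y$, which contradicts \eqref{bracket}. Hence $(p,A(y,\xi)-\e)\in\cL^\sharp=\cU$. For $q$, take $k_2$ on the left and $k_1$ on the right, and argue in the same way.
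\end{proof}

\begin{definition}
A Lipschitz function $U$ on $[0,T)\times\R$ is a \emph{$(\cU,\cL)$-solution} if the following hold whenever $0<s<T$ and $\psi$ is $C^1$ near $s$.
\begin{enumerate}[(a)]
\item If $(p,\beta)\in\cU$ and $U-\psi(t)-P(x)$ has a local maximum at $(s,y)$, then $\psi'(s)+\beta\le0$.
\item If $(q,\gamma)\in\cL$ and $U-\psi(t)-Q(x)$ has a local minimum at $(s,y)$, then $\psi'(s)+\gamma\ge0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:visc}
If $\K$ is definite, the potential $U$ of a $\K$-adapted entropy solution is a $(\cU,\cL)$-solution.
\end{lemma}

\begin{proof}
Suppose that (a) fails, and choose $\gamma$ with $-\psi'(s)<\gamma<\beta$. Add $(t-s)^2$ to $\psi$. Choose $h>0$ so small that $-\psi'<\gamma$ on $[s-h,s+h]$ and that $(s,y)$ is a maximum point over $\{|t-s|\le h,\ |x-y|\le h\}$. Put
\[
Q(x)=\max_{|t-s|\le h}\big(U(t,x)-\psi(t)\big).
\]
Then $Q$ is Lipschitz and $Q-P$ has a local maximum at $y$. For $x$ in a small interval $I\ni y$, all maximizers $t$ are interior. If $Q$ is differentiable at $x\in I$ and $t$ is a maximizer, then $(\psi'(t),Q'(x))\in D^+U(t,x)$. By Lemma \ref{lem:diff}, $(Q',\gamma)$ is a lower state on $I$.

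Let $k\in\K$ with $\al_k>\gamma$. By Lemma \ref{lem:MP}, $W=U-K+\al_kt$ satisfies the maximum principle. Moreover $W\le(Q-K)(x)+\psi(t)+\al_kt$, with equality at the maximizers, and $\psi'+\al_k>0$. By Remark \ref{rem:O}, $Q-K$ is quasiconvex on $I\cap I_k$. Hence $(Q',\gamma)\in\K^\flat=\cL$, and so $p\tr Q'$. By \eqref{qc} this contradicts the local maximum of $Q-P$. Property (b) is proved in the same way, with a minimum over $t$.
\end{proof}

\subsection{The implicit scheme}

\begin{lemma}\label{lem:res}
For $h>0$ and $f$ Lipschitz on $\R$ there is a Lipschitz function $V=R_hf$ such that, with $G=(f-V)/h$, the following hold.
\begin{enumerate}[(i)]
\item $A(x,V')=G$ a.e., and $|G|\le C_0$, where $C_0$ is the constant of Lemma \ref{lem:test}(ii) for $w=f'$.
\item $(V',\gamma)\in\cL$ on each open interval where $G\le\gamma$, and $(V',\beta)\in\cU$ on each open interval where $G\ge\beta$.
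\item $\|R_hf_1-R_hf_2\|_\infty\le\|f_1-f_2\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a Lipschitz function $V$ a \emph{subsolution} if $\beta\le G(y)$ whenever $(p,\beta)\in\cU$ and $V-P$ has a local maximum at $y$. Call it a \emph{supersolution} if $\gamma\ge G(y)$ whenever $(q,\gamma)\in\cL$ and $V-Q$ has a local minimum at $y$.

\textit{Step 1: reformulation.} We show that $V$ is a subsolution if and only if the first half of (ii) holds. If $V$ is a subsolution, Lemma \ref{lem:test}(iii) gives $A(y,V'(y))\le G(y)$ at every regular point of differentiability. On an interval where $G\le\gamma$, the function $V-P$ has no local maximum for any $(p,\beta)\in\cU$ with $\beta>\gamma$. So $(V',\gamma)\in\cU^\flat=\cL$ by \eqref{qc}. Conversely, assume the first half of (ii) and let $\beta>\gamma>G(y)$. Then $(V',\gamma)\in\cL$ near $y$, and \eqref{qc} excludes a local maximum of $V-P$ at $y$. In the same way, supersolutions are characterized by the second half of (ii), and they satisfy $A(x,V')\ge G$ a.e.

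\textit{Step 2: comparison.} Let $V_1$ be a subsolution for $f_1$ and $V_2$ a supersolution for $f_2$, with $V_1-V_2$ bounded. Let $y$ maximize $V_1-V_2-\de|x|$. By Step 1 and Lemma \ref{lem:test}(i), near $y$ the derivative of $V_2+\de|x|$ belongs to $\cU$ with any height less than $G_2(y)-\omega(\de)$. Hence $G_2(y)-\omega(\de)\le G_1(y)$, that is,
\[
(V_1-V_2)(y)\le(f_1-f_2)(y)+h\omega(\de).
\]
Letting $\de\to0$ gives $\sup(V_1-V_2)\le\sup(f_1-f_2)$.

\textit{Step 3: Perron's method.} By Lemma \ref{lem:test}(ii), $f-hC_0$ is a subsolution and $f+hC_0$ is a supersolution. Let $\mathcal F$ be the set of subsolutions with $|V-f|\le hC_0$. They satisfy $A(x,V')\le C_0$, so they are uniformly Lipschitz by \ref{A3}. Let $V$ be their pointwise supremum.

Suppose that $V-P$ has a local maximum at $y$, with $(p,\beta)\in\cU$. Choose $V_n\in\mathcal F$ with $V_n(y)\to V(y)$. For fixed $\de>0$, the functions $V_n-P-\de|x-y|$ have local maxima at points $y_n\to y$. Hence $V_n(y_n)+h(\beta-\omega(\de))\le f(y_n)$. Letting $n\to\infty$ and $\de\to0$ shows that $V$ is a subsolution.

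Suppose that $V$ is not a supersolution. Then there are $(q,\gamma)\in\cL$ and $y$ such that $Q\le V$ near $y$, $Q(y)=V(y)$ and $V(y)+h\gamma<f(y)$. Choose $\de>0$ such that $\tilde\gamma=\gamma+\omega(\de)$ satisfies the same strict inequality. For small $r$, the function $\tilde Q=Q+\de(r/2-|x-y|)$ on $(y-r,y+r)$ satisfies $\tilde Q+h\tilde\gamma\le f$ and $(\tilde Q',\tilde\gamma)\in\cL$. If $\tilde Q-P$ has a local maximum and $(p,\beta)\in\cU$, then $\beta\le\tilde\gamma$ by \eqref{qc}. So $\tilde Q$ is a subsolution on this interval. Since $\tilde Q<V$ for $r/2<|x-y|<r$, the function $\max\{V,\tilde Q\}$, extended by $V$, is a subsolution on $\R$. By Step 2 it lies below $f+hC_0$, so it belongs to $\mathcal F$. It exceeds $V$ at $y$, a contradiction.

Now (i) and (ii) follow from Step 1, and (iii) follows from Step 2.
\end{proof}

Given a Lipschitz function $U^0$, define
\begin{equation}\label{scheme}
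U^n=R_hU^{n-1},\qquad G^n=\frac{U^{n-1}-U^n}{h}=A(x,(U^n)')\qquad(n\ge1).
\end{equation}
By Lemma \ref{lem:res}, $\|G^n\|_\infty\le\|G^1\|_\infty\le C_0$. By \ref{A3}, the functions $U^n$ are Lipschitz uniformly in $n$ and $h$.

\begin{lemma}\label{lem:error}
Let $U$ be a $(\cU,\cL)$-solution on $[0,T)\times\R$ with $T<\infty$, and let $U^0=U(0,\cdot)$. Then $|U(nh,x)-U^n(x)|\le C\sqrt h$ for $nh<T$, with $C$ independent of $h$.
\end{lemma}

\begin{proof}
Put $\e=\sqrt h$. For small $\de>0$ consider
\[
\Phi(t,n,x)=U(t,x)-U^n(x)-\frac{(t-nh)^2}{2\e}-\e t-\frac{\de}{T-t}-\de|x|
\]
for $0\le t<T$, $n\ge0$ and $x\in\R$. Since $|U(t,x)-U^n(x)|\le C_1(t+nh)$, $\Phi$ attains its maximum at some $(s,n,y)$.

Suppose that $s>0$ and $n\ge1$. Near $y$, the derivative of $U^n+\de|x|$ belongs to $\cU$ with any height less than $G^n(y)-\omega(\de)$. Hence
\[
\frac{s-nh}{\e}+\e+G^n(y)\le\omega(\de).
\]
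The inequality $\Phi(s,n,y)\ge\Phi(s,n-1,y)$ gives
\[
\frac{s-nh}{\e}+G^n(y)\ge-\frac{h}{2\e}=-\frac\e2 .
\]
These are contradictory when $\omega(\de)<\e/2$. So $s=0$ or $n=0$, and then
\[
\max\Phi\le C_1|s-nh|-\frac{(s-nh)^2}{2\e}\le\frac{C_1^2\e}{2}.
\]
Letting $\de\to0$ gives $U(nh,x)-U^n(x)\le(T+C_1^2/2)\sqrt h$ for all $nh<T$. The lower bound is symmetric.
\end{proof}

\begin{lemma}\label{lem:discMP}
Let $U$ be a $(\cU,\cL)$-solution. Let $V$ be another one, or let $V=K(x)-\al_kt$ with $k\in\K$ and $x\in I_k$. Then $U-V$ satisfies the maximum principle.
\end{lemma}

\begin{proof}
Let $U^n,G^n$ and $V^n,H^n$ be given by \eqref{scheme} for the two initial functions. In the second case take instead $V^n=K-\al_knh$ and $H^n=\al_k$; these also have property (ii) of Lemma \ref{lem:res}, because $\K\subset\cU\cap\cL$.

Suppose that $U^n-V^n$ has a local maximum at $y$, with $n\ge1$. Then $H^n(y)\le G^n(y)$ by that property and \eqref{qc}. This means that $(U^n-V^n)(y)\le(U^{n-1}-V^{n-1})(y)$. By induction, the maximum of $U^n-V^n$ over $n_1\le n\le n_2$ and $a\le x\le b$ is attained where $n=n_1$ or $x\in\{a,b\}$. The same holds for the minimum. Let $h\to0$ and use Lemma \ref{lem:error}.
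\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Lemma \ref{lem:visc}, the potentials of $u$ and $v$ are $(\cU,\cL)$-solutions. By Lemma \ref{lem:discMP}, their difference satisfies the maximum principle. Lemma \ref{lem:MP} gives \eqref{kato} and \eqref{stab}.
\end{proof}

\section{Existence via the implicit scheme}

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A3}.
\begin{enumerate}[(a)]
\item If \ref{B} holds, there is a definite adapted family.
\item Let $\K$ be a definite adapted family. For every $u_0\in L^\infty(\R)$, problem \eqref{eq}--\eqref{data} has exactly one $\K$-adapted entropy solution $u\in L^\infty(\Pi_\infty)$, and these solutions form a dissipative semigroup. If $\K_0(x)$ is dense in $\R$ for a.e.\ $x$, then $u\in C([0,\infty);L^1_\loc(\R))$.
\end{enumerate}
\end{theorem}

By \ref{K3}, the density of $\K_0(x)$ is automatic when $A(x,\cdot)$ has no flat region. It also holds for the degenerate fluxes of \cite{GTV}, as we shall see in Corollary \ref{cor:unimodal}.

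\begin{remark}\label{rem:B}
In \eqref{EJ} the points $u_i$ may be taken rational and strictly increasing. So $E(J)$ is measurable, and it contains a neighbourhood of each of its points at which all the functions $A(\cdot,c)$, $c\in\mathbb Q$, are continuous. Thus \ref{B} holds if the flux is continuous in $x$ almost everywhere, in particular if it is BV or regulated in $x$. Moreover, $E(J)$ does not change when $A(x,u)$ is replaced by $A(x,b(x,u))$, where $b(x,\cdot)$ is any measurable family of increasing homeomorphisms of $\R$.
\end{remark}

We shall use the following fact. If $w$ is measurable, then the least root $u\ge w(x)$ of $A(x,u)=c$ is a measurable function of $x$ on the set where it exists. Indeed, it is at most $\lambda$ exactly when $w(x)\le\lambda$ and $\min_{[w(x),\lambda]}|A(x,\cdot)-c|=0$.

\subsection{Construction of an adapted family}

\begin{proposition}\label{prop:family}
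If \ref{B} holds, there is a countable adapted family.
\end{proposition}

\begin{proof}
\textit{Step 1: choice of heights.} Every local extreme value of $A(x,\cdot)$ is the maximum or the minimum of $A(x,\cdot)$ over a compact interval with rational endpoints. These maxima and minima are countably many measurable functions of $x$. Each of them takes at most countably many values on sets of positive measure. Hence there is a countable dense set $D\subset\R$ such that, for a.e.\ $x$, no element of $D$ is a local extreme value of $A(x,\cdot)$.

A \emph{word} is a finite sequence $c=(c_1,\dots,c_n)$ of elements of $D$, its \emph{letters}. A \emph{realization} of $c$ at $x$ is a sequence $u_1\le\dots\le u_n$ with $A(x,u_i)=c_i$. Let $Z(c)$ be the set of points at which $c$ has a realization. Choosing successively the least possible $u_1,u_2,\dots$ gives the \emph{least realization}. It is measurable in $x$ and lies componentwise below every other realization.

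We claim that $Z(c)$ is essentially open. We may assume $c_i\ne c_{i+1}$, so that the points of a realization are distinct. For a.e.\ $x\in Z(c)$, the function $A(x,\cdot)$ takes values both above and below $c_i$ in every neighbourhood of $u_i$. So $x\in E(J)$ for one of the $2^n$ sequences $J$ of length $2n$ with
\[
\{J_{2i-1},J_{2i}\}=\{(-\infty,c_i),(c_i,\infty)\}\qquad(1\le i\le n).
\]
Conversely, each of these sets $E(J)$ lies in $Z(c)$ by the intermediate value theorem. The claim follows from \ref{B}.

\textit{Step 2: nested partitions.} List the words as $c^1,c^2,\dots$, each of them infinitely often. We construct partitions $\mathcal P_n$ of $\R$ into finitely many open intervals, ignoring endpoints, and a word $w_n(I)$ for each $I\in\mathcal P_n$. Write $w_n(x)$ for the word of the interval containing $x$. We require the following.
\begin{enumerate}[(i)]
\item The word $w_n(x)$ has a realization at $x$, for a.e.\ $x$.
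\item Each $I'\in\mathcal P_n$ lies in some $I\in\mathcal P_{n-1}$, and $w_{n-1}(I)$ is embedded as a subsequence in $w_n(I')$. The embedding is fixed once and for all.
\item The word $c^n$ is a subsequence of $w_n(x)$ for all $x\in Z(c^n)\cap[-n,n]$ outside a set of measure less than $2^{-n}$.
\end{enumerate}
Start with $\mathcal P_0=\{\R\}$ and a single letter larger than $\sup A(\cdot,0)$. By \ref{A3}, this word has a realization at every point.

Let $I\in\mathcal P_{n-1}$. At a.e.\ $x\in I\cap Z(c^n)$ we can merge realizations of $w_{n-1}(I)$ and $c^n$. Thus $x\in Z(w)$ for one of the finitely many words $w$ obtained by interleaving these two words. The sets $Z(w)$ are essentially open. Hence, up to a set of arbitrarily small measure, $I\cap Z(c^n)\cap[-n,n]$ is covered by finitely many open subintervals of $I$, each contained up to a null set in one $Z(w)$. Cut $I$ at their endpoints. To each piece lying in one of these subintervals assign the corresponding word $w$. To the other pieces assign $w_{n-1}(I)$. Doing this for every $I$ gives (i)--(iii).

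\textit{Step 3: the states.} Fix $n$, an interval $I\in\mathcal P_n$ and a position in $w_n(I)$, carrying the letter $\al$. For a.e.\ $x\in I$ and all $m\ge n$, the embeddings identify a position in $w_m(x)$. Let $k^m(x)$ be the entry at that position in the least realization of $w_m(x)$. A realization restricts to a realization of any subsequence, so $k^m(x)$ is nondecreasing in $m$. It is bounded by \ref{A3}. The limit $k$ is a stationary state of height $\al$ on $I$. Let $\K=\K_0$ be the countable set of all these states.

If two of them have intersecting domains, then one domain contains the other, and on the smaller one both states correspond to fixed positions in the same word. So they are ordered there, which gives \ref{K1}. The initial letter gives \ref{K2}.

\textit{Step 4: proof of \ref{K3}.} By (iii) and the Borel--Cantelli lemma, almost every $x$ has the following property: each word that has a realization at $x$ is a subsequence of some $w_n(x)$, and therefore has a realization by points of $\K_0(x)$. Fix such an $x$. Suppose that $A(x,\cdot)$ is not constant on an interval $(a,b)$ disjoint from $\K_0(x)$. Then it takes three distinct values in $D$ at points $v_1<v_2<v_3$ of $(a,b)$.

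Consider the words in these three letters which have no two equal neighbouring letters and which have a realization at $x$. Their lengths are bounded, because the three level sets of $A(x,\cdot)$ are compact and disjoint. Take a longest one and realize it by points of $\K_0(x)$, which lie outside $(a,b)$. Insert $v_1,v_2,v_3$. Then delete $v_1$ if its letter repeats the preceding one, and delete $v_3$ if its letter repeats the following one. The result is a longer word of the same kind, a contradiction.
\end{proof}

\subsection{Maximal families are definite}

\begin{lemma}\label{lem:sep}
Let $\K$ be an adapted family, and let $(p,\beta)\in\K^\sharp$ and $(q,\gamma)\in\K^\flat$ with $\beta>\gamma$. For a.e.\ $y\in I_p\cap I_q$ with $p(y)<q(y)$, there is $k\in\K_0$ with $y\in I_k$ such that $p<k<q$ a.e.\ on $I_p\cap I_q\cap I_k\cap(y,\infty)$. In particular, $\K$ is definite if all members of $\K_0$ are defined on $\R$.
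\end{lemma}

\begin{proof}
The interval $(p(y),q(y))$ has a subinterval on which $A(y,\cdot)$ is not constant and takes values in $(\gamma,\beta)$. By \ref{K3}, for a.e.\ such $y$ there is $k\in\K_0$ with $p(y)<k(y)<q(y)$ and $\gamma<\al_k<\beta$. We have $p\tr k$ and $k\tr q$. Since $\K_0$ is countable, the first assertion follows. If the states are defined on $\R$, it says that $p<q$ a.e.\ to the right of almost every point of $\{p<q\}$. This is the relation $p\tr q$.
\end{proof}

\begin{proposition}\label{prop:max}
Every adapted family is contained in a definite adapted family.
\end{proposition}

\begin{proof}
By Zorn's lemma, the given family lies in a family $\K$ that is maximal with property \ref{K1}. It is again adapted. Let $(p,\beta)\in\K^\sharp$ and $(q,\gamma)\in\K^\flat$ with $\beta>\gamma$, and let $b$ be the right endpoint of $I_p\cap I_q$. By Lemma \ref{lem:sep}, it suffices to prove the following: if $p<q$ a.e.\ on an interval $(y,y')\subset I_p\cap I_q$, then $p<q$ a.e.\ on $I=(y,b)$.

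Fix $\al\in(\gamma,\beta)$. Let $\mathcal C$ be the set of functions $w$ on $I$ such that $w\le q$ and $(w,\al)\in\K^\sharp$. For a large constant $N$, the function equal to $p$ on $(y,y')$ and to $-N$ on the rest of $I$ belongs to $\mathcal C$, because $-N$ lies below $q$ and below all stationary states of height less than $\al$.

If $A(x,w)\ge\al$ and $m\in\K$ has $\al_m<\al$, then $w\tr m$ means that $\{w>m\}$ is an initial interval of $I\cap I_m$, up to a null set. A countable union of initial intervals is an initial interval. So $\mathcal C$ is closed under countable suprema, and it contains its essential supremum $k$.

Let $\hat k(x)$ be the least root of $A(x,\cdot)=\al$ in $[k(x),q(x)]$. Since $A(x,\cdot)\ge\al$ on $[k(x),\hat k(x)]$, we have $\hat k\in\mathcal C$. So $\hat k=k$, and $k$ is a stationary state of height $\al$.

Next we show that $l\tr k$ for every $l\in\K$ with $\al_l>\al$. Let $z\in I\cap I_l$ be a density point of $\{l<k\}$. Since $k\le q$ and $l\tr q$, we have $l<q$ a.e.\ on $I':=I_l\cap(z,b)$. Put $w=\max\{k,l\}$ on $I'$ and $w=k$ on the rest of $I$. Then $w\le q$ and $A(x,w)\ge\al$. For $m\in\K$ with $\al_m<\al$,
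\[
\{w>m\}=\{k>m\}\cup\big(\{l>m\}\cap I'\big).
\]
The first set is an initial interval of $I\cap I_m$, and the second is an initial interval of $I'\cap I_m$. If the second set is null, or if $\inf I_m\ge z$, the union is an initial interval of $I\cap I_m$. Otherwise $z\in I_m$, and $l\tr m$ gives $l>m$ a.e.\ near $z$. Then $z$ is a density point of $\{k>m\}$. So the first set extends beyond $z$, and the union is again an initial interval. Hence $w\in\mathcal C$, which forces $l\le k$ on $I'$. As $z$ was an arbitrary density point and $l\ne k$ a.e., we get $l\tr k$.

Thus $\K\cup\{k\}$ satisfies \ref{K1}, and $k\in\K$ by maximality. Consequently $p\tr k$. Since $p\le k$ on $(y,y')$, we conclude that $p<k\le q$ a.e.\ on $I$.
\end{proof}

\subsection{Passage to the limit}

\begin{proposition}\label{prop:exist}
Let $\K$ be an adapted family and let $(\cU,\cL)$ be either pair in \eqref{pairs}. For every Lipschitz function $U^0$ there is a $(\cU,\cL)$-solution $U$ on $[0,\infty)\times\R$ with $U(0,\cdot)=U^0$. It is the potential of a $\K$-adapted entropy solution.
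\end{proposition}

\begin{proof}
Interpolate the scheme \eqref{scheme} linearly in time. The interpolants are uniformly Lipschitz. Along a sequence $h\to0$ they converge locally uniformly to a Lipschitz function $U$.

Suppose that $U-\psi-P$ has a local maximum at $(s,y)$, with $s>0$ and $(p,\beta)\in\cU$. Make the maximum strict by adding $(t-s)^2$ to $\psi$ and $\de|x-y|$ to $P$. Then $U^n(x)-\psi(nh)-P(x)$ attains its maximum over a fixed small neighbourhood of $(s,y)$ at points $(n_hh,y_h)\to(s,y)$. By Lemma \ref{lem:test}(i), Lemma \ref{lem:res}(ii) and \eqref{qc},
\[
\beta-\omega(\de)\le G^{n_h}(y_h)\le\frac{\psi((n_h-1)h)-\psi(n_hh)}{h}\longrightarrow-\psi'(s).
\]
Letting $\de\to0$ gives property (a) of a $(\cU,\cL)$-solution. Property (b) is symmetric.

Now let $U$ be differentiable at $(s,y)$, with $s>0$ and $y$ regular. Put $a=U_t(s,y)$ and $\xi=U_x(s,y)$. Given $\e>0$, take $p$ from Lemma \ref{lem:test}(iii) and put $\psi(t)=a(t-s)+\e(t-s)^2/r$. For small $r$, the function $U-\psi-P$ is smaller on the boundary of the square $\{|t-s|\le r,\ |x-y|\le r\}$ than at its centre. So it has an interior local maximum. Since $\psi'\ge a-2\e$ in the square, we obtain $a+A(y,\xi)\le3\e$. In the same way $a+A(y,\xi)\ge-3\e$.

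Hence $U_t+A(x,U_x)=0$ a.e., and $u=U_x$ is a weak solution. Lemmas \ref{lem:discMP} and \ref{lem:MP} give \eqref{entropy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Propositions \ref{prop:family} and \ref{prop:max}.

In part (b), Proposition \ref{prop:exist} gives existence, and Theorem \ref{thm:unique} gives uniqueness and Kato's inequality. The translate $u(s+\cdot,\cdot)$ is an adapted entropy solution with datum $u(s,\cdot)$, so uniqueness gives the semigroup property. It remains to prove \eqref{trace} and the continuity in time.

Let $k\in\K_0$ and $0\le\zeta\in C_c^\infty(I_k)$. By \eqref{kato0} with $v=k$ and weak lower semicontinuity,
\[
\int|u(t,x)-k|\,\zeta\,dx\le\int|u_0-k|\,\zeta\,dx+Ct\qquad\text{for all }t>0 .
\]
Put $\sigma_k=\sgn(u_0-k)$. As $t\downarrow0$, weak-$*$ continuity gives $\int\sigma_k(u(t,\cdot)-k)\zeta\to\int|u_0-k|\zeta$. Hence the nonnegative function $|u(t,\cdot)-k|-\sigma_k(u(t,\cdot)-k)$ tends to $0$ in $L^1_\loc(I_k)$.

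Every sequence $t_n\downarrow0$ has a subsequence along which this convergence holds a.e.\ for all $k\in\K_0$. Along that subsequence, for a.e.\ $x$ and every cluster point $\xi$ of $u(t_n,x)$, no point of $\K_0(x)$ lies strictly between $\xi$ and $u_0(x)$. By \ref{K3}, $A(x,\xi)=A(x,u_0(x))$. Dominated convergence gives \eqref{trace}.

If $\K_0(x)$ is dense, then $\xi=u_0(x)$, so $u(h,\cdot)\to u_0$ in $L^1_\loc$ as $h\downarrow0$. Estimate \eqref{stab}, applied in both orders, gives
\[
\sup_{t\le T}\int_a^b|u(t+h,x)-u(t,x)|\,dx\le\int_{a-LT}^{b+LT}|u(h,x)-u_0(x)|\,dx+4\e T .
\]
Letting $h\to0$ and then $\e\to0$ shows that $u\in C([0,\infty);L^1_\loc(\R))$.
\end{proof}

\subsection{Unimodal and degenerate fluxes}

Let $m(x)=\min_uA(x,u)$, and let $\theta(x)$ be the least minimizer. For $\al\ge m(x)$, let $k^-_\al(x)$ and $k^+_\al(x)$ be the least and the greatest root of $A(x,\cdot)=\al$. We call $A$ \emph{unimodal} if each $A(x,\cdot)$ is quasiconvex. Flat regions are allowed at any height.

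\begin{corollary}\label{cor:unimodal}
Let $A$ be unimodal and satisfy \ref{A1}--\ref{A3}. In each of the following cases $\K$ is a definite adapted family, so that Theorems \ref{thm:unique} and \ref{thm:main}(b) apply.
\begin{enumerate}[(a)]
\item The function $m$ agrees a.e.\ with an upper semicontinuous function, and $\K$ consists of all stationary states with $k\ge\theta$ a.e.\ or $k\le\theta$ a.e.
\item Each $A(x,\cdot)$ vanishes on an interval $[u_M^-(x),u_M^+(x)]$, possibly a point, and is strictly monotone on either side of it. The family $\K$ consists of the states $k^\pm_\al$, $\al>0$, and of all measurable $k$ on $\R$ with $u_M^-\le k\le u_M^+$.
\end{enumerate}
In case (b) the solutions belong to $C([0,\infty);L^1_\loc(\R))$.
\end{corollary}

\begin{proof}
(a) Let $k,l\in\K$ with $\al_k>\al_l$. The interval $\{u:A(x,u)\le\al_l\}$ contains $\theta(x)$ and $l(x)$ but not $k(x)$. So $\sgn(k-l)=\sgn(k-\theta)$ is constant, and \ref{K1} holds. The state $k^+_\al$ with $\al$ large gives \ref{K2}.

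Let $\K_0$ consist of the states $k_\al^\pm$, with $\al$ rational, on those intervals with rational endpoints where $m\le\al$ a.e. Let $x$ be a point where $m$ equals its upper semicontinuous version, and let $A(x,\cdot)$ be nonconstant on $(a,b)$. Then it is nonconstant on the part of $(a,b)$ on one side of $\theta(x)$, say the right. So there are $u<u'$ in $(a,b)$, with $u\ge\theta(x)$, and a rational $\al$ with $A(x,u)<\al<A(x,u')$. By semicontinuity, $m<\al$ a.e.\ near $x$. Hence $k_\al^+(x)\in\K_0(x)\cap(a,b)$, and \ref{K3} holds.

Finally let $(p,\beta)\in\K^\sharp$, and let $(q,\gamma)$ be a lower state with $\gamma<\beta$. Then $k_\gamma^+$ is defined a.e.\ on $I_q$ and belongs to $\K$. Since $\sgn(p-q)=\sgn(p-k_\gamma^+)$, we get $p\tr q$. So $\K$ is definite.

(b) All the states are defined on $\R$, and states of different heights are ordered. Let $\K_0$ consist of the $k^\pm_\al$ with rational $\al>0$ and of the rational convex combinations of $u_M^-$ and $u_M^+$. Then $\K_0(x)$ is dense in $\R$. The family is definite by Lemma \ref{lem:sep}.
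\end{proof}

The family in (b) is the one used in \cite{GTV}. Thus \cite[Theorem 3.1]{GTV} holds without convexity or Lipschitz continuity in $u$, and without continuity or BV regularity in $x$. This special case is close to the settings of \cite{Pa,GSWZ}. Case (a) and Theorem \ref{thm:main} require no common profile.

\section{Study of optimality}

We show that neither \ref{B} nor definiteness can be weakened, and we give two fluxes for which \ref{B} fails.

\subsection{Necessity of the hypotheses}

\begin{theorem}\label{thm:nec}
Under \ref{A1}--\ref{A3}, the following are equivalent.
\begin{enumerate}[(i)]
\item Condition \ref{B} holds.
\item There is an adapted family.
\item There is a dissipative semigroup.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:family} shows that (i) implies (ii). Proposition \ref{prop:max} and Theorem \ref{thm:main}(b) show that (ii) implies (iii).

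Let $S$ be a dissipative semigroup. Time translates of trajectories are trajectories. By Lemma \ref{lem:MP}, the difference of the potentials of any two trajectories satisfies the maximum principle, and $S_t$ preserves order.

\textit{Step 1: constant data.} For $c\in\mathbb Q$ let $u^c(t,\cdot)=S_tc$, with potential $U^c$ normalized by $U^c(0,x)=cx$. For an integer $R\ge1$ put
\[
e_r(y)=\int_0^R\!\int_{-R}^R\big|A(y+rx,u^c(rt,y+rx))-A(y,c)\big|\,dx\,dt .
\]
By \eqref{trace} and the continuity of translations in $L^1_\loc$, we have $e_r\to0$ in $L^1_\loc(\R)$ as $r\to0$. A diagonal argument gives a sequence of radii $r\to0$ and a set $Y$ of full measure such that $e_r(y)\to0$ for all $y\in Y$, all $c$ and all $R$. From now on $r$ runs through this sequence.

For $y\in Y$ and a potential $V$, write $V_r(t,x)=(V(rt,y+rx)-V(0,y))/r$. On each compact set the functions $U^c_r$ are uniformly Lipschitz. They equal $cx$ at $t=0$, and their time derivatives converge to $-A(y,c)$ in $L^1_\loc$. Hence
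\begin{equation}\label{blow}
U_r^c(t,x)\to cx-A(y,c)\,t\quad\text{locally uniformly on }[0,\infty)\times\R .
\end{equation}

\textit{Step 2: the potential $U$ of every trajectory satisfies \eqref{semi} for $s>0$ and $y\in Y$.} Let $(-\gamma,\xi)\in D^+U(s,y)$. Fix an integer $N>|\xi|$ and rationals $-N<c_1<\xi<c_2<N$. Let $v$ be the trajectory whose datum is $c_1$ for $x<y$ and $c_2$ for $x>y$, and let $V$ be its potential. Then $u^{-N}\le u^{c_1}\le v\le u^{c_2}\le u^N$. For $t\le1$ these functions are bounded by some $M$ independent of $c_1,c_2$. Given $\e>0$, choose $L$ as in Theorem \ref{thm:unique}. For $rt\le1$,
\[
|\pa_tV_r-\pa_tU_r^{c_1}|\le\e+L\,\pa_x(U_r^{c_2}-U_r^{c_1}).
\]
This inequality passes to weak-$*$ limits. By \eqref{blow}, every locally uniform limit $V_\infty$ of a subsequence of $V_r$ satisfies $|\pa_tV_\infty+A(y,c_1)|\le\e+L(c_2-c_1)$. Therefore
\begin{equation}\label{riem}
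\limsup_{r\to0}|V_r(1,0)+A(y,c_1)|\le\e+L(c_2-c_1).
\end{equation}
Put $\tilde U_r(t,x)=(U(s-r+rt,y+rx)-U(s,y))/r$ and $d=\min\{\xi-c_1,c_2-\xi\}$. On $[0,1]\times[-R,R]$,
\[
\tilde U_r\le\gamma(1-t)+\xi x+o(1),\qquad V_r\ge\xi x+d|x|-Ct .
\]
Fix $R$ with $dR\ge C+|\gamma|$. Then $\tilde U_r-V_r\le\gamma+o(1)$ on the parabolic boundary. Since $\tilde U_r(1,0)=0$, the maximum principle gives $-V_r(1,0)\le\gamma+o(1)$. By \eqref{riem},
\[
A(y,c_1)\le\gamma+\e+L(c_2-c_1).
\]
Let $c_1,c_2\to\xi$ and then $\e\to0$. This proves the first implication in \eqref{semi}. For the second, exchange $c_1$ and $c_2$ in the datum of $v$. Then \eqref{riem} still holds, and the comparison is reversed.

\textit{Step 3: oscillations persist.} Let $y\in E(J)\cap Y$. We show that almost every point near $y$ belongs to $E(J)$. Countably many such neighbourhoods cover $E(J)\cap Y$, so this proves \ref{B}.

Choose rationals $c_1<\dots<c_n$ with $a_i:=A(y,c_i)\in J_i$. If $a_i=a_{i+1}$, drop $c_{i+1}$ and replace $J_i,J_{i+1}$ by their intersection. If only one point remains, append a large rational $c_2$ with $a_2>a_1$, and take $J_2=\R$. These changes do not enlarge $E(J)$, and $y$ remains in it. So we may assume $n\ge2$ and $a_i\ne a_{i+1}$. Choose $\e>0$ with $2\e<|a_{i+1}-a_i|$ and $[a_i-\e,a_i+\e]\subset J_i$ for all $i$. For $|x-y|\le2r$ define
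\begin{align*}
Q_i(x)&=\max_{0\le t\le2r}\Big(U^{c_i}(t,x)+a_it-\frac{\e}{2r}(t-r)^2\Big),\\
P_i(x)&=\min_{0\le t\le2r}\Big(U^{c_i}(t,x)+a_it+\frac{\e}{2r}(t-r)^2\Big).
\end{align*}
By \eqref{blow}, both functions equal $c_ix+o(r)$ uniformly, and for small $r$ all optimal times lie in $(0,2r)$. Applying Step 2 at the optimal times gives
\begin{equation}\label{env}
A(x,Q_i'(x))\le a_i+\e,\qquad A(x,P_i'(x))\ge a_i-\e\qquad\text{a.e.}
\end{equation}

Suppose that $a_j-a_i>2\e$. Let $x_0$ maximize $Q_i-P_j$ on a compact subinterval, and let $t_0,s_0$ be optimal times for $Q_i(x_0)$ and $P_j(x_0)$. For $\tau$ near $0$,
\[
U^{c_i}(t_0+\tau,x)-U^{c_j}(s_0+\tau,x)\le(Q_i-P_j)(x)+\chi(\tau),
\]
with equality at $(\tau,x)=(0,x_0)$, where
\[
\chi(\tau)=a_j(s_0+\tau)-a_i(t_0+\tau)+\frac{\e}{2r}\big((t_0+\tau-r)^2+(s_0+\tau-r)^2\big).
\]
The left side satisfies the maximum principle, and $\chi'\ge a_j-a_i-2\e>0$. By Remark \ref{rem:O}, $Q_i-P_j$ is quasiconvex on $[y-2r,y+2r]$. It differs from $(c_i-c_j)x$ by $o(r)$. So for small $r$ its minimum points lie to the right of $y+r$ if $i<j$, and to the left of $y-r$ if $i>j$. Fix such an $r$. Then a.e.\ on $(y-r,y+r)$,
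\begin{equation}\label{order}
Q_i'\le P_j'\ \text{ if }i<j,\qquad Q_i'\ge P_j'\ \text{ if }i>j .
\end{equation}

Call an index $i$ a peak if $a_i$ exceeds its neighbours in $(a_1,\dots,a_n)$, and a valley if $a_i$ is smaller than its neighbours. The indices $1$ and $n$ are peaks or valleys, and peaks and valleys alternate. Put $v_i=P_i'(x)$ at peaks and $v_i=Q_i'(x)$ at valleys. By \eqref{order}, these points are nondecreasing in $i$ for a.e.\ $x\in(y-r,y+r)$.

Let $i$ be a valley and $j$ the next peak. By \eqref{env} and the intermediate value theorem, $A(x,\cdot)$ takes on $[v_i,v_j]$ the values
\[
a_i+\e<a_{i+1}<\dots<a_{j-1}<a_j-\e
\]
in this order. The analogous statement holds from a peak to the next valley. Hence $A(x,\cdot)$ visits $J_1,\dots,J_n$ in order, and $x\in E(J)$.
\end{proof}

\begin{proposition}\label{prop:nonunique}
If an adapted family $\K$ is not definite, then some $u_0\in L^\infty(\R)$ has two different $\K$-adapted entropy solutions.
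\end{proposition}

\begin{proof}
There are $(p,\beta)\in\K^\sharp$ and $(q,\gamma)\in\K^\flat$ such that $\beta>\gamma$ and $Q-P$ is not quasiconvex. After adding a constant to $Q$, we find an interval $[a,b]\subset I_p\cap I_q$ on which $Q\le P$, with equality at an interior point $y$ and strict inequality at $a$ and $b$. Let $U^0$ be Lipschitz on $\R$ and equal to $(P+Q)/2$ on $[a,b]$. Let $U_1$ and $U_2$ be given by Proposition \ref{prop:exist} for the first and the second pair in \eqref{pairs}.

Choose $\tau>0$ so small that $U_1<P-\beta t$ and $U_2>Q-\gamma t$ for $x\in\{a,b\}$ and $t\le\tau$. By property (a) of a $(\cU,\cL)$-solution, $U_1-P+\beta t-\e/(\tau-t)$ has no local maximum in $(0,\tau)\times(a,b)$ for any $\e>0$. Hence $U_1\le P-\beta t$ on $[0,\tau)\times[a,b]$. In the same way $U_2\ge Q-\gamma t$ there. Thus $U_1(t,y)<U_2(t,y)$ for $0<t<\tau$. The two potentials agree at $t=0$, so they belong to different solutions.
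\end{proof}

\subsection{Counterexample-I}

In both examples, $O\subset\R$ is a dense open set whose complement has positive measure. The complement is not essentially open, because every nonempty open set meets $O$ in a set of positive measure.

\begin{proposition}\label{prop:ex1}
Assume \ref{A1}--\ref{A3}, and suppose that $m(x)=\min_uA(x,u)$ does not agree a.e.\ with any upper semicontinuous function. Then no weak solution with datum $\theta$ satisfies $A(\cdot,u(t,\cdot))\to A(\cdot,\theta)$ in $L^1_\loc$ as $t\downarrow0$. In particular, for $A(x,u)=u^2+\mathbf 1_O(x)$ and $u_0=0$, there is no bounded weak solution in $C([0,T);L^1_\loc(\R))$ for any $T>0$.
\end{proposition}

\begin{proof}
Suppose that such a solution exists, with potential $U$. For $t>0$ the function $G_t=(U(0,\cdot)-U(t,\cdot))/t$ is continuous, and for a.e.\ $x$,
\[
G_t(x)=\frac1t\int_0^tA(x,u(s,x))\,ds\ge m(x).
\]
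By assumption $G_t\to m$ in $L^1_\loc$. So $m=\inf_nG_{t_n}$ a.e.\ for some sequence $t_n\to0$. This infimum is upper semicontinuous, a contradiction.

In the example, $m=\mathbf 1_O$. An upper semicontinuous function equal to $m$ a.e.\ would equal $1$ on a dense set, and so would be at least $1$ everywhere. This is impossible.
\end{proof}

By Proposition \ref{prop:ex1}, Corollary \ref{cor:unimodal} and Theorem \ref{thm:nec}, a unimodal flux satisfies \ref{B} if and only if $m$ agrees a.e.\ with an upper semicontinuous function.

\subsection{Counterexample-II}

Without unimodality, even a constant minimum value is not sufficient.

\begin{proposition}
Let $A(x,u)=u^2$ for $x\in O$ and $A(x,u)=(u^2-1)^2$ for $x\notin O$. Then there is no dissipative semigroup, although $m\equiv0$. If the two profiles are interchanged, there is a dissipative semigroup with trajectories in $C([0,\infty);L^1_\loc(\R))$.
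\end{proposition}

\begin{proof}
Both fluxes satisfy \ref{A1}--\ref{A3}. For the first, take $J_1=J_3=(-\infty,\frac12)$ and $J_2=(\frac12,\infty)$. Then $E(J)=\R\setminus O$, which is not essentially open, and Theorem \ref{thm:nec} applies.

Every sequence of intervals visited in order by $u^2$ is also visited in order by $(u^2-1)^2$, along its two outer branches. So for the interchanged flux each $E(J)$ is $\emptyset$, $O$ or $\R$, and \ref{B} holds. This flux has no flat region, and Theorem \ref{thm:main} gives the conclusion.
\end{proof}

\end{document}
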